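\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\Succ{\mathrm{Succ}}
\def\SNR{\mathsf{SNR}}

\title{Orthogonal Matching Pursuit:\\ Sharp Thresholds from an Exact Brownian Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fletcher and Rangan showed that $2k\log(n-k)$ Gaussian measurements suffice for orthogonal matching pursuit (OMP) to find the support of a $k$-sparse vector in $\R^n$, provided the signal-to-noise ratio (SNR) grows without bound. We determine the number of measurements that is necessary and sufficient, to within a factor $1+o(1)$, for every vector and every noise level. For exact support recovery the only hypothesis is $n-k\to\infty$. Without noise, the scaling $2k\log(n-k)$ is necessary when the nonzero entries have equal magnitudes, while for Gaussian entries the sharp constant is about $0.428$ instead of $2$. We also find the threshold when extra iterations are allowed. For $k=o(n)$ and no noise, $(1+o(1))k$ iterations recover any given vector from $(2+o(1))k\log(n/k)$ measurements. This matches basis pursuit, and OMP needs fewer measurements when the magnitudes are spread out.
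\end{abstract}

\section{Introduction}

Let $x\in\R^n$ have $k$ nonzero entries. We wish to find their locations, the \emph{support} of $x$, from
\begin{equation}\label{eq:model}
y=Ax+w,
\end{equation}
where $A\in\R^{m\times n}$ is a known Gaussian matrix and $w$ is noise. Orthogonal matching pursuit (OMP)~\cite{Pati} builds an estimate of the support greedily, one index per iteration.

Tropp and Gilbert~\cite{TG} proved that about $4k\log n$ noise-free measurements are enough. Fletcher and Rangan~\cite{FR} lowered this to
\begin{equation}\label{eq:FR}
m\ge(1+\delta)\,2k\log(n-k)
\end{equation}
and allowed noise, provided the SNR tends to infinity. They left open whether (\ref{eq:FR}) is necessary, what happens at finite SNR, and how to quantify the gain from unequal magnitudes seen in their simulations.

Each question has since received a partial answer. Joseph~\cite{Joseph} gave sufficient conditions at finite SNR. Wen, Zhang and Yu~\cite{WZY} gave signal-dependent sufficient conditions without noise, such as $m\approx1.9k\log n$ for Gaussian entries. Su~\cite{Su} proved that forward stepwise selection errs early when the entries are equal and $k$ is at least proportional to $m$. Extra iterations are also known to help. Under the restricted isometry property, $O(k)$ iterations suffice~\cite{Zhang}, and in fact $\lceil2.8k\rceil$ do~\cite{WS}. Sahoo and Makur~\cite{SM} showed that with $f\le k$ extra iterations, order $k\log(n/(f+1))$ measurements suffice. To our knowledge, matching upper and lower bounds with the exact constant were not known, even for equal magnitudes and no noise.

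Our main result, Theorem~\ref{thm:main}, gives such bounds for every signal and noise level. In the noise-free case it says the following. Order the entries so that $|x_1|\ge\dots\ge|x_k|>0$, and allow $f$ extra iterations. Then OMP passes from failure to success at
\begin{equation}\label{eq:intro}
m^*=\max_{j\le k}\left\{j+2\,\frac{x_j^2+\dots+x_k^2}{x_j^2}\,\log\frac{n-k}{f+1}\right\}.
\end{equation}
The closest earlier formula is a sufficient condition of Fletcher, Rangan and Goyal~\cite{FRG}, stated in terms of a similar signal-to-interference ratio. It concerns a different, one-pass algorithm that is told the ranking of the powers.

The proof starts from the observation in~\cite{FR} that an incorrect column, tested against the residuals of a genie-aided algorithm, traces out a Brownian motion. We show that \emph{all} correlations in the \emph{actual} algorithm, including after its mistakes, are given exactly by independent Brownian motions and one common scalar gain. The derivation uses Gaussian conditioning, as in~\cite{Bolt,BM}; sequential conditioning of null columns in forward selection also appears in~\cite{Koka}. For sufficiency we restrict attention to nearly ordered selections, an idea also used by Schnass~\cite{Schnass}. For necessity we combine a change of measure with an exchangeability argument of the kind used in scenario optimization~\cite{CC}.

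Section~\ref{sec:omp} defines the algorithm and Section~\ref{sec:anal} states the theorem. Sections~\ref{sec:lasso}--\ref{sec:ex} compare it with convex methods, treat the stopping rule and work out examples. Section~\ref{sec:concl} lists what remains open. The proof is in Section~\ref{sec:proof}.

\section{Orthogonal Matching Pursuit}\label{sec:omp}

Write $a_i$ for the $i$th column of $A$, and $[j]=\{1,\dots,j\}$. For $S\subseteq[n]$, let $P_S$ project onto the orthogonal complement of the span of $\{a_i:i\in S\}$.

\begin{algorithm}[Orthogonal Matching Pursuit]\label{alg}
Start with $t=0$ and $S_0=\emptyset$.
\begin{enumerate}
\item If $P_{S_t}y=0$ or $S_t=[n]$, stop.
\item Let $i_t$ be the index $i\notin S_t$ that maximizes $|a_i'P_{S_t}y|^2/\|P_{S_t}y\|^2$, and let $\rho^*(t)$ be the maximum.
\item Set $S_{t+1}=S_t\cup\{i_t\}$, increase $t$ by one and return to step 1.
\end{enumerate}
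\end{algorithm}

This is the selection rule of~\cite{TG,FR}. The threshold test used in~\cite{FR} to stop it is added in Section~\ref{sec:stop}. At most $m$ indices are ever selected.

Call an index \emph{true} if it is in the support and \emph{false} otherwise. For an integer $f\ge0$, let $\Succ_f$ be the event that all true indices are among the first $k+f$ selections. Thus $\Succ_0$ is exact support recovery. Without noise, $\Succ_f$ is the event that least squares on the selected columns returns $x$ within $k+f$ iterations.

\section{Asymptotic Analysis}\label{sec:anal}

\begin{assumption}\label{as}
The quantities $x,k,m,\sigma,f$ are deterministic and may depend on $n$.
\begin{itemize}
\item[(a)] The vector $x$ has $k\ge1$ nonzero entries, labeled so that $|x_1|\ge\dots\ge|x_k|>0$.
\item[(b)] In (\ref{eq:model}), $A$ and $w$ are independent, with i.i.d.\ entries distributed as $\mathcal N(0,1/m)$ and $\mathcal N(0,\sigma^2/m)$ respectively, where $\sigma\ge0$.
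\item[(c)] The number of extra iterations satisfies $0\le f\le m$, and
\[
L=\log\frac{n-k}{f+1}\to\infty .
\]
\end{itemize}
\end{assumption}

The labeling in (a) is only notation, since the algorithm does not use it. Part (b) is the model of~\cite{FR} when $\sigma=1$, and $\SNR=\|x\|^2/\sigma^2$. In (c), the bound $f\le m$ loses nothing, and for $f=0$ the condition is just $n-k\to\infty$. Nothing is assumed about the SNR or the dynamic range.

For $j\le k$ define
\[
\tau_j=\sigma^2+\sum_{i=j}^kx_i^2,\qquad \kappa_j=\frac{\tau_j}{x_j^2},\qquad q_j=k-j+1 .
\]
Set $m^*=\max\{m_1,m_2\}$, where
\begin{equation}\label{eq:mstar}
m_1=\max_{j\le k}\,\{j+2L\kappa_j\},\qquad
m_2=k+\max_{j\le k}\frac{\sigma^2}{x_j^2}\Big(\sqrt{2L}+\sqrt{2\log q_j}\Big)^2 .
\end{equation}
The term $m_1$ lets entry $j$ stand out against the noise and the weaker entries, using the roughly $m-j$ dimensions left by the stronger ones. The term $m_2$ ensures that the noise hides none of the $q_j$ weakest entries. When $\sigma=0$, $m^*$ reduces to (\ref{eq:intro}).

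\begin{theorem}\label{thm:main}
Let Assumption~\ref{as} hold and fix $\delta\in(0,1)$.
\begin{itemize}
\item[(a)] If $m\ge(1+\delta)m^*$, then $\Pr(\Succ_f)\to1$. Moreover, for some $\epsilon=\epsilon(\delta)>0$, with probability tending to one, $\rho^*(t)\ge2(1+\epsilon)L/m$ at every step at which a true index is still unselected.
\item[(b)] If $m\le(1-\delta)m^*$, then $\Pr(\Succ_f)\to0$.
\end{itemize}
\end{theorem}

The hypotheses of~\cite{FR} include $k<n/2$ and $kx_k^2/\sigma^2\to\infty$. For $f=0$ these give $\kappa_j\le(1+o(1))k$ and $m_2=o(kL)$. Hence $m^*\le(1+o(1))2k\log(n-k)$, and part (a) contains (\ref{eq:FR}).

\section{Comparison to Lasso and Basis Pursuit}\label{sec:lasso}

At high SNR, lasso needs about $2k\log(n-k)$ measurements to recover the signed support, whatever the magnitudes are~\cite{Wain}. For OMP with $\sigma=0$ and $f=0$, the threshold lies between $2L\bar\kappa$ and $k+2L\bar\kappa$, where $\bar\kappa=\max_j\kappa_j$. We have $\bar\kappa\le k$, with equality only for equal magnitudes. So the two methods tie on the worst signals, and OMP needs fewer measurements whenever $\bar\kappa/k$ stays bounded away from one.

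Without noise and for $k\ll n$, basis pursuit needs only about $2k\log(n/k)$ measurements, again regardless of the magnitudes~\cite{DT}. This advantage disappears once OMP may run slightly longer.

\begin{corollary}\label{cor:long}
Assume parts (a) and (b) of Assumption~\ref{as}, with $\sigma=0$ and $k/n\to0$. Let
\[
m^\dagger=\max_{j\le k}\{j+2\kappa_j\log(n/k)\}\le k+2k\log(n/k).
\]
If $m\ge(1+\delta)m^\dagger$, then with probability tending to one OMP recovers $x$ in $(1+o(1))k$ iterations. If $m\le(1-\delta)m^\dagger$, then with probability tending to one it does not recover $x$ in any number of iterations.
\end{corollary}
\begin{IEEEproof}
For the first claim take $f=\lfloor k/\log(n/k)\rfloor$. For the second we may assume $k\le m\le m^\dagger$, and we take $f=m$. In both cases $L\sim\log(n/k)$, so $m^*\sim m^\dagger$. Apply Theorem~\ref{thm:main} with $\delta/2$.
\end{IEEEproof}

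\section{Threshold Selection and Stopping Conditions}\label{sec:stop}

The algorithm of~\cite{FR} also stops as soon as $\rho^*(t)\le\mu$. One value of $\mu$ works throughout the success region, with no knowledge of $k$, $\sigma$ or $\delta$.

\begin{corollary}\label{cor:stop}
Let Assumption~\ref{as} hold with $f=0$, $k\le n/2$ and $m\ge(1+\delta)m^*$. With $\mu=2\log(n)/m$, the algorithm outputs exactly the support with probability tending to one.
\end{corollary}
\begin{IEEEproof}
Since $L\sim\log n$, Theorem~\ref{thm:main}(a) shows that the first $k$ selections are true and pass the test. If $\sigma=0$, the residual then vanishes. Otherwise it equals $P_{[k]}w$, which is independent of the false columns. The chance that one of them passes the test against this vector is at most $n\Pr(|Z|>\sqrt{2\log n})\to0$, where $Z\sim\mathcal N(0,1)$.
\end{IEEEproof}

By Theorem~\ref{thm:main}(b), no stopping rule yields exact support recovery when $m\le(1-\delta)m^*$.

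\section{Examples}\label{sec:ex}

\emph{Equal magnitudes.} Here
\[
m^*\sim k\max\left\{2L\Big(1+\frac1{\SNR}\Big),\ \frac{(\sqrt{2L}+\sqrt{2\log k})^2}{\SNR}\right\}.
\]
In particular, the constant $2$ in (\ref{eq:FR}) cannot be lowered. For $f=0$ and $k=n^\beta$ with $0<\beta<1$, the two terms cross at $\SNR=\beta+2\sqrt\beta$.

\emph{Random entries, no noise.} Let the nonzero entries be i.i.d.\ copies of $X$, independent of $A$, and let $k\to\infty$. The Glivenko--Cantelli theorem gives
\[
\frac{\bar\kappa}{k}\to\kappa_X=\sup_{u>0}\frac{\E[X^2;\,|X|\le u]}{u^2},
\]
so $m^*\sim2\kappa_XkL$. For $X$ uniform on $[-1,1]$, $\kappa_X=1/3$. For Gaussian $X$ the supremum is attained near $u=1.37$, and $\kappa_X\approx0.214$. The thresholds are then about $0.428\,k\log(n-k)$ for $k$ iterations and $0.428\,k\log(n/k)$ for unlimited iterations.

\emph{Geometric decay, no noise.} If $|x_{j+1}|\le\vartheta|x_j|$ with $\vartheta<1$, then $m^*\le k+2L/(1-\vartheta^2)$. When $k\gg L$, OMP therefore needs only $(1+o(1))k$ measurements.

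\section{Conclusions and Future Work}\label{sec:concl}

Theorem~\ref{thm:main} settles, to first order, the number of Gaussian measurements that OMP needs for exact support recovery. It does not give the width of the transition or cover non-Gaussian matrices. It also does not cover the case in which the number of false selections allowed is proportional to $n$, since $L$ is then bounded. Lemma~\ref{lem:bm} below remains exact in that case and may be a starting point for it.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof Outline and Notation}

Section~\ref{sec:rep} derives the exact dynamics. Sections~\ref{sec:bm} and~\ref{sec:suff} prove part (a), by showing that OMP takes the true indices nearly in order of magnitude. Section~\ref{sec:over} estimates the chance that an added column would be selected, and Section~\ref{sec:nec} uses this to prove part (b).

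We treat the noise as an extra column that can never be selected. Put $g_i=\sqrt m\,a_i$, $x_0=\sigma$ and $\sqrt m\,w=\sigma g_0$. Then $g_0,\dots,g_n$ are independent standard Gaussian vectors, and
\[
\bar y=\sqrt m\,y=\sum_{i=0}^nx_ig_i .
\]
For an index set $H$, let $G_H$ be the matrix of its columns and $e(H)=\sum_{i\in H}x_i^2$ its \emph{energy}. For $S\subseteq[n]$, let $R(S)=\{0,\dots,n\}\setminus S$ and $T(S)=e(R(S))$. Write $R_t=R(S_t)$ and $T_t=T(S_t)$, and define
\[
r_t=P_{S_t}\bar y,\qquad s_t=\|r_t\|^{-2},\qquad v_t=s_tr_t,\qquad u_i(t)=g_i'v_t\quad(i\in R_t).
\]
Almost surely there are no ties, and $r_t\ne0$ exactly when $t<m$ and $T_t>0$. The \emph{level} of step $t$ is
\[
c_t=|u_{i_t}(t)|/\sqrt{s_t}=\sqrt{m\rho^*(t)} .
\]
Let $\Pi_t$ be the projection in $\R^{R_t}$ onto the orthogonal complement of $(x_i)_{i\in R_t}$.

We write w.h.p.\ for ``with probability tending to one'' and $\Phi$ for the standard normal distribution function. The positive constants $C,c$ do not depend on $n$. We use the standard bounds
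\[
\Pr\big(|\chi^2_d-d|\ge2\sqrt{dz}+2z\big)\le2e^{-z},\qquad
\Pr\Big(\sup_{s\le b}|B(s)|\ge z\Big)\le2e^{-z^2/(2b)},
\]
where $B$ is a standard Brownian motion.

\subsection{Brownian Representation}\label{sec:rep}

\begin{lemma}\label{lem:rec}
As long as the residual is nonzero,
\[
s_0=\frac1{T_0W_0},\qquad u_i(0)=\frac{x_i}{T_0}+\sqrt{s_0}\,\xi_i(0),
\]
and, with $j=i_t$ and $i\in R_{t+1}$,
\begin{align}
s_{t+1}-s_t&=\frac{u_j(t)^2\,T_t}{T_{t+1}W_{t+1}},\label{eq:ds}\\
u_i(t+1)-u_i(t)&=\frac{x_ix_ju_j(t)}{T_{t+1}}+\sqrt{s_{t+1}-s_t}\;\xi_i(t+1).\label{eq:du}
\end{align}
Given the preceding steps, $W_t\sim\chi^2_{m-t}$ and $\xi(t)\sim\mathcal N(0,\Pi_t)$ are independent. The vectors $v_0,v_1-v_0,v_2-v_1,\dots$ are orthogonal, with squared norms $s_0,s_1-s_0,s_2-s_1,\dots$.
\end{lemma}
\begin{IEEEproof}
Let $V_t$ be the span of $\bar y$ and the columns in $S_t$. The \emph{past} at step $t$ consists of these vectors and the projections of all columns onto $V_t$. Let $\gamma_i$ be the projection of $g_i$ onto $V_t^\perp$. We prove by induction that, given the past, the matrix $(\gamma_i)_{i\in R_t}$ has $m-t-1$ independent $\mathcal N(0,\Pi_t)$ rows in an orthonormal basis of $V_t^\perp$.

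For $t=0$, write $G=[g_0,\dots,g_n]=\bar yx'/T_0+G\Pi_0$. The matrix $G\Pi_0$ is independent of $\bar y$ and has independent $\mathcal N(0,\Pi_0)$ rows. Its component along $\bar y$ gives $\xi(0)$, and its other components give the claim. Also $\|\bar y\|^2=T_0W_0$.

Now suppose the claim holds at step $t$. The index $j=i_t$ is determined by the past. The coordinates of $\gamma_j$ have variance $1-x_j^2/T_t$, so $\|\gamma_j\|^2=W_{t+1}T_{t+1}/T_t$. Regressing the other columns on $\gamma_j$ gives
\[
\gamma_i=-\frac{x_ix_j}{T_{t+1}}\gamma_j+\tilde\gamma_i,\qquad i\in R_{t+1},
\]
where $(\tilde\gamma_i)$ is independent of $\gamma_j$. Its rows are independent, with covariance
\[
\delta_{il}-\frac{x_ix_l}{T_t}-\frac{x_ix_lx_j^2}{T_tT_{t+1}}=\delta_{il}-\frac{x_ix_l}{T_{t+1}}=(\Pi_{t+1})_{il}.
\]
Next, $P_{S_t}g_j=u_j(t)r_t+\gamma_j$. The vector $v_{t+1}$ is the unique vector in the span of $r_t$ and $\gamma_j$ that is orthogonal to $P_{S_t}g_j$ and has inner product one with $r_t$. Therefore
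\[
v_{t+1}=v_t-u_j(t)\,\gamma_j/\|\gamma_j\|^2 .
\]
This gives the orthogonality and (\ref{eq:ds}). Taking the inner product with $g_i$ gives (\ref{eq:du}), with $\xi_i(t+1)=-\operatorname{sign}(u_j(t))\,\tilde\gamma_i'\gamma_j/\|\gamma_j\|$. The components of the $\tilde\gamma_i$ orthogonal to $\gamma_j$ are independent of $\xi(t+1)$, and they give the claim at step $t+1$.
\end{IEEEproof}

\begin{lemma}\label{lem:bm}
Let $B_0,\dots,B_n$ be standard Brownian motions and let $W_t\sim\chi^2_{m-t}$, all independent. Set $s_0=1/(T_0W_0)$ and
\begin{equation}\label{eq:rep}
u_i(t)=B_i(s_t)+x_i\lambda_t,\qquad \lambda_t=\frac1{T_t}\Big(1-\sum_{l\in R_t}x_lB_l(s_t)\Big).
\end{equation}
Let $i_t$ maximize $|u_i(t)|$ over $R_t\setminus\{0\}$, and define $s_{t+1}$ by (\ref{eq:ds}). Then $(i_t,s_t,u(t))_t$ has the same law as in OMP.
\end{lemma}
\begin{IEEEproof}
The initial values agree with Lemma~\ref{lem:rec}. Let $j=i_t$ and $\Delta B_l=B_l(s_{t+1})-B_l(s_t)$. From (\ref{eq:rep}),
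\[
T_{t+1}(\lambda_{t+1}-\lambda_t)=x_ju_j(t)-\sum_{l\in R_{t+1}}x_l\,\Delta B_l .
\]
So the increment of $u_i$ is $x_ix_ju_j(t)/T_{t+1}+(\Pi_{t+1}\Delta B)_i$. The time $s_{t+1}$ is determined by $W_0,\dots,W_{t+1}$ and the paths up to time $s_t$. By the strong Markov property, $\Delta B$ is conditionally $\mathcal N(0,(s_{t+1}-s_t)I)$. This is (\ref{eq:du}).
\end{IEEEproof}

\subsection{Bounds on Normalized Brownian Motions}\label{sec:bm}

Let $Z(s)=B(s)/\sqrt s$ and $Z_i(s)=B_i(s)/\sqrt s$. The first bound is a variant of one in~\cite{FR}.

\begin{lemma}\label{lem:sup}
For $0<a<b$ and $z\ge1$,
\[
\Pr\Big(\sup_{a\le s\le b}|Z(s)|\ge z\Big)\le4\big(1+2z^2\log(b/a)\big)e^{-z^2/2}.
\]
\end{lemma}
\begin{IEEEproof}
Cover $[a,b]$ by at most $1+2z^2\log(b/a)$ intervals whose endpoints have ratio $1+z^{-2}$. On each, the probability is at most $2\exp(-z^2/(2+2z^{-2}))\le4e^{-z^2/2}$.
\end{IEEEproof}

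Until the end of Section~\ref{sec:suff}, assume $m\ge(1+\delta)m^*$. Put $\delta'=\delta/(2+2\delta)$ and $\ell_j^2=(m-j)/\kappa_j$. Then, for all $j\le k$,
\begin{equation}\label{eq:hyp}
m-k\ge2\delta'm,\qquad \ell_j^2\ge2(1+\delta)L,\qquad \kappa_j\le\frac m{2L}.
\end{equation}
In particular $m\ge2L\to\infty$. Define the time windows
\[
I_j=\big[1/(4m\tau_j),\ 4/(\delta'm\tau_j)\big].
\]
The next bound does not depend on how many scales the signal has.

\begin{lemma}\label{lem:win}
For fixed $\theta>0$, the probability that $|Z(s)|\ge\theta\ell_j$ for some $j\le k$ and some $s\in I_j$ is at most $CL^2e^{-\theta^2(1+\delta)L}$.
\end{lemma}
\begin{IEEEproof}
Fix an integer $p$ and consider the indices $j$ with $p\le\ell_j^2<p+1$. They satisfy $\kappa_j\ge\delta'm/(p+1)$. If $j\le l\le j+\kappa_j/2$, then $\tau_l\ge\tau_j-(l-j)x_j^2\ge\tau_j/2$. Since $k\le m$, grouping from left to right splits these indices into at most $Cp$ clusters, within each of which $\tau_j$ varies by a factor of at most two.

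The windows of one cluster lie in an interval whose endpoints have bounded ratio. By Lemma~\ref{lem:sup}, these indices contribute at most $Cp^2e^{-\theta^2p/2}$ in total. Now sum over $p>2(1+\delta)L-1$.
\end{IEEEproof}

\subsection{Sufficiency}\label{sec:suff}

We work with the process of Lemma~\ref{lem:bm}. Choose $\epsilon\in(0,1/8)$ with $(1-2\epsilon)\sqrt{1+\delta}\ge1+2\epsilon$. Put $f_1=(f+1)e^{-\epsilon L}$, so that $\lfloor f_1\rfloor\le f$.

\emph{Exceptional indices.} Call a true index $i$ \emph{exceptional} if $|Z_i(s)|\ge\ell_j/4$ for some $j$ and some $s\in I_j$. Call a false index $i$ exceptional if either
\begin{itemize}
\item $|Z_i(s)|\ge(1-2\epsilon)\ell_j$ for some $j$ and some $s\in I_j$, or
\item $|Z_i(s)|\ge(1+\epsilon)\sqrt{2L}$ for some $s\in I_k$.
\end{itemize}
By Lemmas~\ref{lem:sup} and~\ref{lem:win}, the expected numbers of exceptional true and false indices are at most $CmL^2e^{-L/16}$ and $C(f+1)L^2e^{-2\epsilon L}$. By Markov's inequality, w.h.p.\ there are at most $m/L$ and $f_1$ of them, respectively.

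Also, w.h.p.,
\begin{equation}\label{eq:end}
|Z_i(s)|\le(1+\epsilon)\sqrt{2\log q_i}+\epsilon\sqrt{2L}\qquad(i\le k,\ s\in I_k).
\end{equation}
Indeed, Lemma~\ref{lem:sup} bounds the failure probability by $Ce^{-\epsilon^2L/2}\sum_iq_i^{-1-\epsilon}\to0$.

\emph{Uniform estimates.} Let $\mathcal F$ be the family of sets $S\subseteq[n]$ that contain at most $f_1$ false indices and whose true part differs from some $[j]$, $j\le k$, in at most $4m/L$ elements. Since $k\le m$ and $f\le m$,
\[
\log|\mathcal F|\le\log m+\frac{4m}L\log(eL)+f_1\big(1+(1+\epsilon)L\big)=o(m).
\]
For large $n$, every $S\in\mathcal F$ has $m-|S|\ge\delta'm$.

For fixed $S$, the variable $\|P_S\bar y\|^2$ is distributed as $T(S)\chi^2_{m-|S|}$. It deviates from its mean by a fixed relative amount with probability at most $e^{-cm}$. A union bound over $\mathcal F$ shows that, w.h.p.,
\begin{equation}\label{eq:s}
s_tT_t(m-t)=1+o(1)\quad\text{uniformly over all steps with }S_t\in\mathcal F.
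\end{equation}
This statement concerns only the process $(i_t,s_t)$, so it also holds w.h.p.\ in the Brownian model.

Next, let $S\in\mathcal F$ with $T(S)>0$, and let $H$ be $R(S)$ or one of the sets $R(S)\cap[j]$. On the range $s\le2/(\delta'mT(S))$, the Brownian motion $\sum_{i\in H}x_iB_i(s)$ has variance at most $2/(\delta'm)$. It exceeds a fixed tolerance there with probability at most $e^{-cm}$. So w.h.p., uniformly over all steps with $S_t\in\mathcal F$ and all such $H$,
\begin{equation}\label{eq:sum}
\sum_{i\in H}x_iB_i(s_t)=o(1).
\end{equation}
Taking $H=R_t$ gives $\lambda_tT_t=1+o(1)$. Hence
\begin{equation}\label{eq:gain}
\frac{u_i(t)}{\sqrt{s_t}}=Z_i(s_t)+x_i\beta_t,\qquad \beta_t=\frac{\lambda_t}{\sqrt{s_t}}=(1+o(1))\sqrt{\frac{m-t}{T_t}} .
\end{equation}

\emph{Induction.} Assume that all these events hold and that $n$ is large. While a true index remains, define
\[
J_t=\max\{j\le k:\tau_j\ge(1-\epsilon)T_t\},
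\]
which is nondecreasing in $t$. We claim that the index selected at step $t$ is either exceptional or a true index at most $J_t+2m/L$, and that $c_t\ge(1+\epsilon)\sqrt{2L}$. Suppose this holds at all earlier steps, and write $j=J_t$.

First, $\tau_j/2\le T_t\le2\tau_j$. The upper bound follows from the definition of $J_t$. If $j=k$, the lower bound holds because a true index remains. If $j<k$, then $T_t>\tau_{j+1}$, so an index in $[j]$ remains. Thus $T_t\ge x_j^2$ as well, and $2T_t\ge\tau_j$.

At most $T_t/x_j^2\le2\kappa_j\le m/L$ indices of $[j]$ remain. By the induction hypothesis, $S_t$ contains at most $3m/L$ true indices above $j$ and at most $f_1$ false ones. Hence $S_t\in\mathcal F$ and $m-t\ge(1-o(1))(m-j)$. By (\ref{eq:s}) and (\ref{eq:gain}),
\begin{equation}\label{eq:loc}
s_t\in I_j,\qquad |x_j|\beta_t\ge(1-\epsilon)\ell_j .
\end{equation}

Suppose that $\sigma^2<(1-\epsilon)T_t$, and let $H=R_t\cap[j]$. The rest of $R_t$ has energy at most $\tau_{j+1}<(1-\epsilon)T_t$, where $\tau_{k+1}=\sigma^2$. So $e(H)>\epsilon T_t$, and (\ref{eq:sum}) gives
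\[
\sum_{i\in H}x_iu_i(t)=(1+o(1))\lambda_te(H).
\]
Since $\sum_{i\in H}|x_i|\le e(H)/|x_j|$, it follows that
\[
c_t\ge(1-o(1))|x_j|\beta_t\ge(1-2\epsilon)\ell_j\ge(1+\epsilon)\sqrt{2L}.
\]
A false index selected at this level is exceptional. If a true, nonexceptional index $i$ is selected, then
\[
|x_i|\beta_t\ge c_t-\ell_j/4\ge|x_j|\beta_t/2
\]
by (\ref{eq:loc}). For $i>j$ this implies $(i-j)x_j^2/4\le\tau_j$. Thus $i\le j+4\kappa_j\le j+2m/L$, as claimed.

Suppose instead that $\sigma^2\ge(1-\epsilon)T_t$. Then $j=k$. For any remaining true index $i$, the bound $m\ge(1+\delta)m_2$ gives
\[
|x_i|\beta_t\ge(1-\epsilon)\frac{|x_i|\sqrt{m-k}}\sigma\ge(1+2\epsilon)\big(\sqrt{2L}+\sqrt{2\log q_i}\big).
\]
By (\ref{eq:end}), $c_t\ge(1+\epsilon)\sqrt{2L}$. A false index selected now is again exceptional, and every true index is at most $J_t=k$. This completes the induction.

Until the support is exhausted, at most $\lfloor f_1\rfloor\le f$ false indices are therefore selected. Since $k+f_1<m$, the algorithm cannot stop before then. This proves part (a).

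\subsection{Probability of Overtaking}\label{sec:over}

From now on, the \emph{run} consists of the steps up to and including the $(f+1)$st false selection, or all steps if there is no such selection. Let $\hat r_t=r_t/\|r_t\|$. A vector $g$ \emph{overtakes} the run if $|g'\hat r_t|>c_t$ at one of its steps. Let $\pi$ be the conditional probability, given the run, that an independent standard Gaussian vector overtakes it.

Columns that have not been selected do not affect the steps taken so far. Hence an added column is selected during the run exactly when it overtakes.

\begin{lemma}\label{lem:pi}
We have $\E\pi\le e^{-L}$. In particular, $\pi\le Le^{-L}$ w.h.p.
\end{lemma}
\begin{IEEEproof}
Add the independent vector as a false column. If it overtakes, it is among the first $f+1$ false columns selected. The $n-k+1$ false columns are exchangeable, so this has probability at most $(f+1)/(n-k+1)$.
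\end{IEEEproof}

The next lemma is a multiplicative form of Nazarov's bound on the Gaussian boundary measure of a polytope~\cite{Naz}.

\begin{lemma}\label{lem:shrink}
Let $g$ be standard Gaussian and $Y(g)=\max_{l\le N}(g'd_l-b_l)$, where the $d_l$ are unit vectors. For $\eta,z>0$,
\[
\Pr(Y>-\eta)\le e^{\eta z+\eta^2/2}\Pr(Y>0)+Ne^{-z^2/2}.
\]
\end{lemma}
\begin{IEEEproof}
Let $K_l$ be the region where $l$ is the first maximizer. Translation by $\eta d_l$ maps $K_l$ into itself and raises $Y$ by $\eta$. Where $g'd_l\le z$, it lowers the Gaussian density by a factor of at most $e^{\eta z+\eta^2/2}$. Sum over the disjoint regions $K_l$. The event that some $g'd_l>z$ has probability at most $Ne^{-z^2/2}$.
\end{IEEEproof}

We now consider an added column that is correlated with the noise.

\begin{lemma}\label{lem:shift}
Consider problems with $n-k$ false columns, noise $\bar\sigma g_0$ with $\bar\sigma>0$, and $p\le m$ true columns whose coefficients have magnitude at least $x_*$. Suppose that $D\to\infty$ and $\alpha_0\in(0,1]$ satisfy
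\[
m=O(D),\qquad \bar\sigma^2/x_*^2=o(D),\qquad \alpha_0\log(mL)=o(\sqrt L).
\]
Let $\nu=\alpha g_0+\sqrt{1-\alpha^2}\,\tilde g$, where $\tilde g$ is an independent standard Gaussian vector. Then w.h.p., for all $|\alpha|\le\alpha_0$, the conditional probability given the columns and the noise that $\nu$ does not overtake is at least
\[
\Phi\Big((1-o(1))\sqrt{2L}-|\alpha|\sqrt{m-p+o(D)}\Big)-(mL)^{-2}.
\]
\end{lemma}
\begin{IEEEproof}
Set $\Lambda_0=1/T_0$ and $\Lambda_{t+1}=\Lambda_t+x_{i_t}u_{i_t}(t)/T_{t+1}$. By Lemma~\ref{lem:rec},
\[
u_0(t)=\bar\sigma\Lambda_t+M_t,
\]
where the increments of $M$ are conditionally centered Gaussian with variance at most $s_{t+1}-s_t$. We bound the two parts separately.

\emph{The drift.} Use the conventions $\Lambda_{-1}=s_{-1}=1/T_{-1}=0$ and $v_{-1}=0$, and sum over the run to define
\[
h=\sum_t\frac{\Lambda_t-\Lambda_{t-1}}{s_t-s_{t-1}}\,(v_t-v_{t-1}).
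\]
Orthogonality of the increments and (\ref{eq:ds}) give
\[
h'v_t=\Lambda_t,\qquad \|h\|^2=\sum_tW_t\Big(\frac1{T_t}-\frac1{T_{t-1}}\Big).
\]
W.h.p., $W_t\le m-t+o(D)$ for all $t$. Let $\omega=\lceil\sqrt D\,\bar\sigma/x_*\rceil=o(D)$. For $t\le p-\omega$ we have $T_t\ge\omega x_*^2$, so these terms sum to at most $O(D)/(\omega x_*^2)=o(D)/\bar\sigma^2$. Since $T_t\ge\bar\sigma^2$, the other terms sum to at most $(m-p+\omega+o(D))/\bar\sigma^2$. Hence
\begin{equation}\label{eq:h}
\bar\sigma^2\|h\|^2\le m-p+o(D).
\end{equation}

\emph{The fluctuation.} Let $Y_t=\exp(M_t^2/(4s_t))$, frozen after the run ends. Put $\beta=2s_t/(s_t+s_{t+1})\in[0,1]$. Given the past and $W_{t+1}$, a Gaussian integral bounds the mean of $Y_{t+1}$ by
\[
\sqrt{2-\beta}\;Y_t^\beta\le(\sqrt e)^{1-\beta}Y_t^\beta\le Y_t+1 .
\]
Since $\E Y_0\le\sqrt2$, we get $\E Y_t\le2m$ for $t<m$. Put $z=4\sqrt{\log(mL)}$. Markov's inequality and a union bound show that w.h.p.\ $|M_t|\le z\sqrt{s_t}$ at every step.

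\emph{Conclusion.} We have
\[
\nu'\hat r_t=(\tilde g+\alpha\bar\sigma h)'\hat r_t+\alpha M_t/\sqrt{s_t}-\big(1-\sqrt{1-\alpha^2}\big)\tilde g'\hat r_t .
\]
Outside an event of conditional probability at most $2me^{-z^2/2}\le(mL)^{-2}$, the last two terms together have magnitude at most $\eta=2\alpha_0z$ at every step. In that case $\nu$ does not overtake if $\tilde g+\alpha\bar\sigma h$ lies in
\[
K=\{g:|g'\hat r_t|\le c_t-\eta\text{ at every step of the run}\}.
\]
Apply Lemma~\ref{lem:shrink} to the at most $2m$ directions $\pm\hat r_t$, with $z'=\sqrt{2L+2\log(2m)}$ in place of $z$. The hypothesis on $\alpha_0$ gives $\eta z'+\eta^2=o(L)$. By Lemma~\ref{lem:pi}, w.h.p.\ $\Pr(\tilde g\notin K)\le e^{-L+o(L)}$.

Finally, for any vector $b$, the Neyman--Pearson lemma gives
\[
\Pr(\tilde g+b\in K)\ge\Phi\big(\Phi^{-1}(\Pr(\tilde g\in K))-\|b\|\big).
\]
Take $b=\alpha\bar\sigma h$ and use (\ref{eq:h}).
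\end{IEEEproof}

\subsection{Necessity}\label{sec:nec}

Assume $m\le(1-\delta)m^*$. We may assume $m\ge k$, since otherwise success is impossible. Put $\epsilon=\delta^2/50$, and call $j$ a \emph{bottleneck} if $m\le(1-\delta/2)(j+2L\kappa_j)$. By passing to subsequences, we may assume that the same one of the following three cases holds for all $n$.

\medskip
\emph{Case 1: some bottleneck $j$ has $\log q_j\le\epsilon L$.}

Let $D=2L\kappa_j$. Then $m-j\le(1-\delta/2)D$ and $m\le2D/\delta$. Remove the columns $j,\dots,k$ from the dictionary and regard their contribution to $\bar y$ as noise. This gives a problem with $p=j-1$ and $\bar\sigma^2=\tau_j$. On $\Succ_f$, one of the removed columns overtakes the run of this problem.

Each removed column $g_i$ has the form of $\nu$ in Lemma~\ref{lem:shift}, with $|\alpha|=|x_i|/\sqrt{\tau_j}\le\alpha_0=\kappa_j^{-1/2}$. The lemma applies with $x_*=|x_j|$, because $\kappa_j=o(D)$ and $\alpha_0\log(mL)=O(\log L)$. Moreover,
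\[
\alpha_0^2\big(m-p+o(D)\big)\le(1-\delta/2+o(1))\,2L .
\]
So w.h.p.\ each removed column overtakes with conditional probability at most $e^{-\delta^2L/25}+(mL)^{-2}$. There are $q_j\le\min\{m,e^{\epsilon L}\}$ of them. Hence $\Pr(\Succ_f)\to0$.

In the remaining two cases $k$ is not a bottleneck, since $q_k=1$.

\medskip
\emph{Case 2: Case 1 does not hold, and $m^*=m_1$.}

Let $j$ attain $m_1$, and write $\kappa=\kappa_j$ and $\tau=\tau_j$. Then
\begin{equation}\label{eq:c2}
m-j\le(1-\delta)2L\kappa,\qquad m\le2L\kappa/\delta .
\end{equation}
Since $j$ is a bottleneck, $m\ge q_j>e^{\epsilon L}$, and so $\kappa\to\infty$. Also $\sigma^2\le(1-\delta/2)\tau$. Otherwise $\kappa_k\ge(1-\delta/2)\kappa$, which would make $k$ a bottleneck.

Put $\gamma=\delta/4$ and $\theta=Le^{-L}$. On $\Succ_f$, consider the first time at which the selected indices in $\{j,\dots,k\}$ have energy at least $\gamma\tau$. Let $Q$ be the set of these indices and $q=|Q|$. For large $n$,
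\begin{equation}\label{eq:Q}
\gamma\tau\le e(Q)\le2\gamma\tau,\qquad q\ge e(Q)/x_j^2\ge\gamma\kappa .
\end{equation}
Let $H_2$ consist of the last $\omega=\min\{j-1,\lceil\sqrt L\,\kappa\rceil\}$ indices of $[j-1]$ to be selected, and let $H_1=[j-1]\setminus H_2$. We will take a union bound over $(Q,H_2)$.

\emph{A restricted algorithm.} Fix $Q$ satisfying (\ref{eq:Q}) and $H_2\subseteq[j-1]$ of size $\omega$. Consider OMP with the following inputs:
\begin{itemize}
\item the vector $\bar y$, the false columns, and the columns in $H_1\cup Q$;
\item the projected columns $P_{H_1}g_i$ for $i\in H_2$, which may be selected only after all of $H_1$ has been.
\end{itemize}
Let $E=E(Q,H_2)$ be the event that this algorithm selects all of $Q$, and that its steps up to that point have overtaking probability at most $\theta$.

For the realized pair $(Q,H_2)$, those steps coincide with the first steps of the actual run. Indeed, once $H_1$ is selected, replacing $g_i$ by $P_{H_1}g_i$ changes neither correlations nor spans. By Lemma~\ref{lem:pi},
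\begin{equation}\label{eq:union}
\Pr(\Succ_f)\le o(1)+\sum_{Q,H_2}\Pr\big(E(Q,H_2)\big).
\end{equation}

\emph{The null law.} Let $\Pr_0$ be the law of the inputs when $G_Q$ is replaced by an independent copy and all other inputs, including $\bar y$, are left unchanged. Add $N=\lceil q/\theta\rceil$ further independent Gaussian columns. Under $\Pr_0$ these are exchangeable with the columns in $Q$. So the probability that the first $q$ selected among these $N+q$ columns are exactly $Q$ is at most $\binom{N+q}q^{-1}\le\theta^q$.

That outcome occurs whenever $E$ holds and no added column overtakes. Its probability is therefore at least $\Pr_0(E)(1-\theta)^N\ge\Pr_0(E)e^{-4q}$. Hence
\begin{equation}\label{eq:null}
\Pr\nolimits_0(E)\le(e^4\theta)^q=e^{-(1-o(1))qL}.
\end{equation}

\emph{Change of measure.} Condition on $G_{H_1}$, $P_{H_1}G_{H_2}$ and the false columns. Up to a known shift, $\bar y$ is then $G_Qx_Q$ plus independent Gaussian noise. The noise variance is $\tau-e(Q)$ in each of the $m-|H_1|$ directions orthogonal to $G_{H_1}$. In the other $|H_1|$ directions it is $\tau-e(Q)+e(H_2)$. If $H_1\ne\emptyset$, then $e(H_2)\ge\sqrt L\,\tau$.

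The likelihood ratio $\Gamma=d\Pr/d\Pr_0$ thus factors over $m$ scalar Gaussian channels. Consider one with signal-to-noise ratio $a$. Under the true law, the logarithm of its factor is distributed as
\[
\tfrac12\log(1+a)+\sqrt{a/(1+a)}\;\zeta_1\zeta_2,
\]
with $\zeta_1,\zeta_2$ independent standard normal. The $\gamma$th moment of the factor is therefore
\[
(1+a)^{\gamma/2}\Big(1-\frac{\gamma^2a}{1+a}\Big)^{-1/2}\le e^{\gamma(1+\gamma)a/2}.
\]
So $\E\Gamma^\gamma\le e^{\gamma(1+\gamma)\Sigma}$, where $\Sigma$ is half the sum of the $m$ ratios. By (\ref{eq:c2}) and (\ref{eq:Q}),
\[
\Sigma\le\frac{e(Q)}{2\tau}\Big(\frac{m-j+1+\omega}{1-2\gamma}+\frac m{\sqrt L}\Big)
\le\Big(\frac{1-\delta}{1-2\gamma}+o(1)\Big)qL .
\]
Note that $(1+\gamma)(1-\delta)<1-2\gamma$. H\"older's inequality and (\ref{eq:null}) now give
\[
\Pr(E)\le(\E\Gamma^\gamma)^{\frac1{1+\gamma}}\Pr\nolimits_0(E)^{\frac\gamma{1+\gamma}}
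\le\Big(e^{(1+\gamma)\Sigma}\Pr\nolimits_0(E)\Big)^{\frac\gamma{1+\gamma}}\le e^{-cqL}.
\]

\emph{Counting.} By (\ref{eq:c2}) and (\ref{eq:Q}), there are at most $(em/q)^q\le(CL)^q$ sets $Q$ of size $q$. There are at most $(C\sqrt L)^{2\sqrt L\kappa}=e^{o(\kappa L)}$ sets $H_2$. The sum in (\ref{eq:union}) is thus at most $\sum_{q\ge\gamma\kappa}e^{-cqL/2}$, which tends to zero.

\medskip
\emph{Case 3: Case 1 does not hold, and $m^*=m_2>m_1$.}

Here $\sigma>0$. Let $j$ attain $m_2$, and write $q=q_j$ and $D=m_2-k$. Then $m-k\le(1-\delta)D$ and $m\le D/\delta$.

We have $\log q>\epsilon L$. Otherwise $m_2\le(1+\sqrt\epsilon)^2(k+2L\kappa_k)$, which would make $k$ a bottleneck. With $\alpha_0=|x_j|/\sigma$, it follows that
\begin{equation}\label{eq:c3}
m\alpha_0^2=O(\log q),\qquad L=O(\log m).
\end{equation}
Since $k$ is not a bottleneck, we also have $\sigma^2/x_k^2\le m/L=o(D)$. So Lemma~\ref{lem:shift} applies to the original problem, with $p=k$ and $x_*=|x_k|$.

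By (\ref{eq:c3}) and the pigeonhole principle, there is a set $U\subseteq\{j,\dots,k\}$ of size $q^{1-o(1)}$ whose coefficients lie in an interval of length $\sigma/\sqrt m$. Let $b$ be one of these coefficients. Split the noise as
\[
\sigma g_0=b\nu+\sigma_1\check g_0,\qquad \sigma_1^2=\sigma^2-b^2\ge\sigma^2/2,
\]
where $\nu$ and $\check g_0$ are independent standard Gaussian vectors. Then $\nu$ has the form in Lemma~\ref{lem:shift}, with $\alpha=b/\sigma$. Adding $\nu$ to the dictionary gives an extended problem with the same $\bar y$ and one more true column.

For $i\in U\cup\{\nu\}$, let $E_i$ be the event that, in the extended problem, all other members of $U\cup\{\nu\}$ are selected while $i$ is still unselected. We bound $\Pr(E_\nu)$ from both sides.

\emph{Lower bound.} If $\Succ_f$ holds and $\nu$ does not overtake, then $E_\nu$ holds. We have
\[
\alpha_0\sqrt{m-k+o(D)}\le(1-\delta/3)\big(\sqrt{2L}+\sqrt{2\log q}\big).
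\]
So the argument of $\Phi$ in Lemma~\ref{lem:shift} is at least $-(1-\delta/3)\sqrt{2\log q}$. Since $q\le m$, this gives
\begin{equation}\label{eq:low}
\Pr(E_\nu)\ge\big(\Pr(\Succ_f)-o(1)\big)\,q^{-(1-\delta/3)^2-o(1)}.
\end{equation}

\emph{Upper bound.} The events $E_i$ are disjoint, so $\Pr(E_i)\le1/|U|$ for some $i\in U$. By relabeling, $\Pr(E_\nu)$ equals the probability of $E_i$ after the coefficients of $i$ and $\nu$ are exchanged. Given the columns, this exchange shifts $\bar y$ by $(b-x_i)(g_i-\nu)$. For fixed $\beta>1$, the $\beta$th moment of the resulting likelihood ratio is
\[
\Big(1-\frac{2\beta(\beta-1)(b-x_i)^2}{\sigma_1^2}\Big)^{-m/2}.
\]
This is bounded for large $n$, because $(b-x_i)^2/\sigma_1^2\le2/m$. H\"older's inequality gives $\Pr(E_\nu)\le C_\beta|U|^{-1+1/\beta}$. As $\beta$ is arbitrary, $\Pr(E_\nu)\le q^{-1+o(1)}$.

Comparing this with (\ref{eq:low}), and recalling that $q\to\infty$, gives $\Pr(\Succ_f)\to0$. The three cases are exhaustive, so part (b) is proved. \hfill$\blacksquare$

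\end{document}
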